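# A short construction of the Morse complex for rest points of infinite index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbondandolo and Majer constructed a Morse complex for $C^1$ flows on Hilbert manifolds whose rest points may have infinite index and co-index. We give a short proof of their theorem in full generality, including the dimension formula, compactness, integer orientations and the classification of two-dimensional intersections. The local analysis consists of one inequality and one contraction. Coherence of the orientations follows from the convexity of a set of linear graphs.

## 1. The theorem

### Setting

Let $M$ be a paracompact $C^2$ manifold modelled on a separable real Hilbert space $H$. Let $F$ be a $C^1$ vector field with local flow $\phi$. Assume that every rest point $x$ is hyperbolic, with splitting $T_xM=H^u_x\oplus H^s_x$. Put $W(x,y)=W^u(x)\cap W^s(y)$.

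A *Lyapunov function* is a function $f\in C^1(M)$ with $Df[F]<0$ off the rest points. It is *non-degenerate* if it is twice differentiable at each rest point $x$, with $D^2f(x)$ coercive on $H^s_x$ and $-D^2f(x)$ coercive on $H^u_x$. It satisfies (PS) if every sequence on which $f$ is bounded and $Df[F]\to0$ has a convergent subsequence.

For closed subspaces, write $U\sim V$ if the difference $P_U-P_V$ of the orthogonal projectors is compact. In that case put
$$\dim(U,V)=\dim(U\cap V^\perp)-\dim(U^\perp\cap V).$$
For $k\ge0$, a *$(k)$-essential subbundle* $\mathcal E$ of $TM$ is given by $C^1$ subbundles $\mathcal V_j$ over the sets of an open cover, with $\mathcal V_i\sim\mathcal V_j$ and $\dim(\mathcal V_i,\mathcal V_j)\in k\mathbb Z$ on overlaps. A subbundle is an example with $k=0$. Call $U\subset T_pM$ *vertical* if $U\sim\mathcal V_j(p)$, and put $d(U)=\dim(U,\mathcal V_j(p))\in\mathbb Z/k\mathbb Z$.

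Let $\beta(A)$ be the infimum of the radii $r$ such that finitely many $r$-balls cover $A$. The hypotheses, taken from [AM], are the following.

**(C1)** Each $H^u_x$ is vertical. The *index* of $x$ is $m(x)=d(H^u_x)$.

**(C2)** $(L_FP)P$ is compact at every point, where $P$ is a $C^1$ projector onto $\mathcal V_j$ and $L_F$ is the Lie derivative.

**(C3)** There are an open cover $\{M_i\}$ in which each set meets only finitely many others, $C^1$ maps $\pi_i:M_i\to N_i$ to complete Riemannian Hilbert manifolds, and constants $\rho,b>0$, such that:

1. $D\pi_i$ everywhere has vertical kernel and range of finite codimension;
2. for $A\subset M_i\cap M_j$, the set $\pi_iA$ is precompact if and only if $\pi_jA$ is;
3. each $p$ lies in some $M_i$ that contains the closure of $\pi_i^{-1}(B_\rho(\pi_ip))$;
4. $|D\pi_i\circ F|\le b$, and each point of $N_i$ has a neighbourhood $B$ and a constant $c$ such that $\beta(D\pi_i(F(A)))\le c\,\beta(\pi_iA)$ for all $A\subset\pi_i^{-1}B$. Here $TN_i$ has its standard metric.

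**(C4)** $f$ is bounded below on the rest points of each given index.

**(MS)** $W^u(x)$ and $W^s(y)$ are transverse whenever $m(x)-m(y)\le2$.

We shall use (C3) only through the following condition, which it implies when $F$ is complete.

**(V)** There is a family $\mathcal F$ of subsets of $M$, closed under passing to subsets and under $\phi_t$ for $t\ge0$, with the following property. Each rest point $x$ has a neighbourhood $O$ and a $C^1$ map $\pi$ from $O$ to a Hilbert space, such that $D\pi(x)$ has vertical kernel and range of finite codimension, and $A\subset O$ belongs to $\mathcal F$ if and only if $\pi A$ is precompact.

A positively invariant essentially vertical family [AM, Definition 6.4] satisfies (V) by definition, with $\pi$ a chart followed by a linear projection.

A *chain* from $x$ to $z$ is a finite sequence $\ell=(\ell_1,\dots,\ell_j)$ of non-constant orbits leading from $x$ to $z$, each starting at the rest point where the previous one ends. It is *broken* if $j\ge2$.

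### Statement

**Theorem (Abbondandolo–Majer).**

**(A) Dimension and orientation.** *Assume (C1) and (C2). For $p\in W(x,y)$, the pair $(T_pW^u(x),T_pW^s(y))$ is Fredholm. Its index equals $m(x)-m(y)$ modulo $k$, and depends only on the homotopy class of the orbit of $p$ as a path from $x$ to $y$. For a transverse intersection, this index is the dimension at $p$.*

*If $\mathcal E$ is a subbundle, a choice of orientation at each rest point orients all transverse intersections. An orbit $\ell$ in a one-dimensional intersection then has a sign $\sigma(\ell)=\pm1$, that of the vector $F$.*

**(B) Compactness.** *Assume that $F$ is complete, that $f$ satisfies (PS), that (C1) holds, and that (C3) or (V) holds. If there is $C$ with $\limsup_n|f(\phi_tp_n)|<C$ for all $t\in\mathbb R$, then $(p_n)$ has a convergent subsequence. In particular, every $W(x,y)$ is precompact.*

**(C) Low-dimensional intersections.** *Assume (C1), (C2), $k=0$ and (MS), and let $f$ be non-degenerate or satisfy (PS). If $m(x)-m(y)=1$ and $W(x,y)$ is precompact, it consists of finitely many orbits.*

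*If $m(x)-m(z)=2$, each broken chain from $x$ to $z$ is a Hausdorff limit of orbits in exactly one component of $W(x,z)$. For a precompact component $W$, one of the following holds.*

- *The flow on $\overline W$ is topologically conjugate to $\zeta\mapsto e^t\zeta$ on the Riemann sphere.*
- *There are distinct broken chains $(\ell_1,\ell_2)$ and $(\ell'_1,\ell'_2)$, and a continuous surjection $h:[-\infty,\infty]^2\to\overline W$ with $\phi_th(a,b)=h(a+t,b+t)$. It restricts to $C^1$ diffeomorphisms from*
$$\mathbb R^2,\quad \mathbb R\times\{-\infty\},\quad\{\infty\}\times\mathbb R,\quad\{-\infty\}\times\mathbb R,\quad\mathbb R\times\{\infty\}$$
*onto $W,\ell_1,\ell_2,\ell_1',\ell_2'$ respectively. If $\mathcal E$ is a subbundle, then $\deg h=\sigma(\ell_1)\sigma(\ell_2)=-\sigma(\ell'_1)\sigma(\ell'_2)$.*

**(D) The Morse complex.** *Assume (C4) and the hypotheses of (B) and (C). On the free module generated by the rest points,*
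$$\partial x=\sum_{m(y)=m(x)-1}\ \sum_{\text{orbits }\ell\subset W(x,y)}\sigma(\ell)\,y$$
*is a finite sum, and $\partial^2=0$. The coefficients are $\mathbb Z$ if $\mathcal E$ is a subbundle, and $\mathbb Z_2$, with $\sigma=1$, in general.*

### Previous work and what is new

Part (A) is [AM, Theorem 3.3 and §5], part (C) is [AM, §9], and part (D) is [AM, §10]. Completeness of $F$ is not repeated in [AM, §10], but it is a hypothesis of the compactness theorem invoked there.

Part (B) contains that compactness theorem, [AM, Theorem 6.5]. Indeed, suppose $\phi_{s_n}p_n\to x$ and $\phi_{t_n}p_n\to y$, where $x,y$ are rest points and $s_n\le0\le t_n$. Then $f(\phi_tp_n)$ lies between $f(\phi_t\phi_{t_n}p_n)\to f(y)$ and $f(\phi_t\phi_{s_n}p_n)\to f(x)$.

To my knowledge, [AM] contains the only proof in this generality. It extends [AM1], which treats a class of functionals on Hilbert spaces. The later strongly indefinite theories [AS, ACS] build on it and use $\mathbb Z_2$ coefficients. The treatments [W1, FW] are finite-dimensional, and [AM4, Q] assume finite indices.

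What is new here is the proof, which is simpler in three ways.

1. **Local analysis.** The proof in [AM] uses the theory of the operators $d/dt-A(t)$ from [AM2], the graph transform theorem from [AM1], and the Grobman–Hartman theorem with a uniformly continuous conjugacy. Section 2 replaces all three.
2. **Orientations.** The proof in [AM] uses the determinant bundle over Fredholm pairs and its associative product, constructed in [AM3]. We orient vertical subspaces by frames, after which the finite-dimensional definitions apply unchanged.
3. **Coherence.** In [AM, §11] the gluing sign requires an auxiliary two-parameter family of subspaces and several pages of estimates. Here it follows from two connectedness arguments (Proposition 10(d)).

As a by-product, (B) and (D) do not require $f$ to be non-degenerate.

Several ideas are borrowed. Mixed boundary value problems near a saddle go back to Shilnikov [Sh]; see also [W2]. Gluing by intersecting two slices appears in [W1, AM]. Our frames adapt the admissible bases of [SW] and the orientations of [BF]. The strategy of carrying essentially vertical sets from one rest point to another is that of [AM], and Lemma 7 is a shortened form of their argument.

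No result of [AM] or its companion papers is assumed. Besides calculus and elementary Fredholm theory, we use three textbook facts.

- The local stable manifold theorem, stated in Section 2.
- The Leray–Schauder sign [D, §8]. If $G$ is invertible and $G-1$ is compact, put $\operatorname{sgn}G=(-1)^n$, where $n$ is the total algebraic multiplicity of the negative eigenvalues. This sign is multiplicative and locally constant.
- In a Hilbert space, $\beta$ is subadditive, homogeneous and unchanged by taking closed convex hulls [D, §7].

## 2. Near a rest point

In a chart centred at a rest point, write $F(\xi)=L\xi+N(\xi)$ with $L=DF(0)$, and $\xi=\xi^u+\xi^s$. Choose $\lambda>0$ and equivalent Hilbert norms on $H^u$ and $H^s$ such that
$$\|e^{tL}|_{H^s}\|,\ \|e^{-tL}|_{H^u}\|\le e^{-2\lambda t}\qquad(t\ge0).$$
On $H^s$, for instance, take $|\xi|^2=\int_0^\infty e^{4\lambda t}\|e^{tL}\xi\|^2dt$ with $\lambda$ small. On $H$ put $|\xi|=\max(|\xi^u|,|\xi^s|)$.

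Fix $0<\varepsilon\le1/4$. A *box* is a ball $Q=\{|\xi|\le r\}$, so small that it is closed in $M$ and $\|DN\|\le\varepsilon\lambda$ on it. We shrink boxes when convenient.

The local stable manifold theorem [S, Chapter 5] says the following for small $r$. The set $W^s_{\rm loc}$ of points whose forward orbit stays in $Q$ is the graph of a $C^1$ map from the $r$-ball of $H^s$ to $H^u$. This map has derivative of norm at most $\varepsilon$, vanishing at $0$, and these orbits tend to $0$. Thus $W^s=\bigcup_{t\ge0}\phi_{-t}W^s_{\rm loc}$ is an injectively immersed $C^1$ manifold. Every statement in this section also holds with time reversed.

If $\dot\xi=L\xi+\nu$ on $[0,T]$, then
$$
\begin{aligned}
\xi^s(t)&=e^{tL}\xi^s(0)+\int_0^te^{(t-\tau)L}\nu^s(\tau)\,d\tau,\\
\xi^u(t)&=e^{(t-T)L}\xi^u(T)-\int_t^Te^{(t-\tau)L}\nu^u(\tau)\,d\tau .
\end{aligned}\tag{1}
$$

**Lemma 1.** *Let $\xi:[0,T]\to H$ be the difference of two orbit segments in $Q$, or a solution of the linearized equation along one. Then*
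$$|\xi^s(T)|\le\max\big(e^{-\lambda T}|\xi^s(0)|,\ \varepsilon|\xi^u(T)|\big),\qquad
|\xi^u(0)|\le\max\big(e^{-\lambda T}|\xi^u(T)|,\ \varepsilon|\xi^s(0)|\big).$$

*Proof.* Here (1) holds with $|\nu|\le\varepsilon\lambda|\xi|$. Take $a>|\xi^s(0)|$ and $b>|\xi^u(T)|$. Put $w(t)=\max(ae^{-\lambda t},be^{-\lambda(T-t)})$ and $\mu=\max|\xi|/w$. Since $w(\tau)\le e^{\lambda|t-\tau|}w(t)$, formula (1) gives
$$|\xi^s(t)|\le e^{-\lambda t}\,ae^{-\lambda t}+(1-e^{-\lambda t})\,\varepsilon\mu w(t)\le\max\big(ae^{-\lambda t},\varepsilon\mu w(t)\big).$$
Likewise $|\xi^u(t)|\le\max(be^{-\lambda(T-t)},\varepsilon\mu w(t))$. Hence $\mu\le\max(1,\varepsilon\mu)$, so $\mu\le1$. Take $t=T$ in the first bound and $t=0$ in the second, and let $a,b$ decrease to $|\xi^s(0)|,|\xi^u(T)|$. ∎

**Lemma 2.** *Let $g^s:Q\to H^s$ and $g^u:Q\to H^u$ be $\frac12$-Lipschitz, with $|g^s|,|g^u|\le r$. For each $T\ge0$ there is exactly one orbit segment $\gamma:[0,T]\to Q$ with*
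$$\gamma^s(0)=g^s(\gamma(0)),\qquad\gamma^u(T)=g^u(\gamma(T)).$$
*If $|g^s|,|g^u|<r$, it lies in the interior of $Q$.*

*Proof.* For $\gamma\in C([0,T],Q)$, substitute $g^s(\gamma(0))$, $g^u(\gamma(T))$ and $N(\gamma)$ for $\xi^s(0)$, $\xi^u(T)$ and $\nu$ on the right of (1). The desired segments are the fixed points of the resulting map.

With $\theta=e^{-2\lambda t}$, its $s$-component at time $t$ has norm at most $\theta|g^s|+(1-\theta)\varepsilon r/2$, and Lipschitz constant at most $\theta/2+(1-\theta)\varepsilon/2$. The $u$-component is symmetric. So the map is a contraction of $C([0,T],Q)$, and the norm bound gives the last claim. ∎

A *$u$-graph* is the graph of a bounded operator $H^u\to H^s$. Its *slope* is the norm of that operator. Define *$s$-graphs* symmetrically. A $u$-graph and an $s$-graph of slopes less than $1$ are complementary.

**Lemma 3.** *Let $\phi_{[0,T]}p\subset Q$, and write $D\phi_T=D\phi_T(p)$.*

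*(a) If $U$ is a $u$-graph of slope at most $\theta\in[\varepsilon,1]$, so is $D\phi_TU$. Moreover $|D\phi_T\xi|\ge e^{\lambda T}|\xi|$ on $U$.*

*(b) The images of two such graphs are graphs of operators at distance at most $2e^{-\lambda T}$.*

*(c) If $p\in W^s_{\rm loc}$ and $U$ is a closed complement of $T_pW^s$, then $D\phi_TU$ is a $u$-graph of slope less than $1/2$ for all large $T$.*

*Proof.* (a) Let $\xi$ be a linearized solution with $\xi(0)\in U$. The second inequality of Lemma 1 gives $|\xi(0)|=|\xi^u(0)|\le e^{-\lambda T}|\xi^u(T)|$. The first then gives $|\xi^s(T)|\le\theta|\xi^u(T)|$. The operators $\xi(0)\mapsto\xi^u(t)$ from $U$ to $H^u$ are thus bounded below. They are continuous in $t$ and onto for $t=0$, so they are all onto.

(b) Take one solution in each graph, with the same unit vector as $u$-component at time $T$. By (a), both have norm at most $1$ at time $0$. Apply the first inequality to their difference.

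(c) Write $U=(1+B)H^u$ with $B:H^u\to T_pW^s$ bounded. Then $D\phi_TU=(1+B_T)D\phi_TH^u$, where $B_T=D\phi_TB(D\phi_T|_{H^u})^{-1}$. By (a), $D\phi_TH^u$ has slope at most $1/4$. By (a) and its time reverse, $\|B_T\|\le e^{-2\lambda T}\|B\|\to0$. ∎

## 3. Dimension and orientation: proof of (A)

The identity $P_U-P_V=P_U(1-P_V)-(1-P_U)P_V$ shows that $U\sim V$ if and only if the natural maps $U\to H/V$ and $V\to H/U$ are compact. So isomorphisms preserve $\sim$, and two $u$-graphs are equivalent exactly when their operators have compact difference.

If $U\sim V$, call an operator $U\to V$ a *comparison* if it differs from the inclusion $U\to H$ by a compact operator. Every bounded projection onto $V$ restricts to one. Compositions of comparisons are comparisons, and so are their inverses when they exist. Hence comparisons are Fredholm, with a common index. Taking $P_V|_U$ shows that this index is $\dim(U,V)$. It is therefore additive, and constant in continuous families.

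In the box $Q_x$ of a rest point $x$, call a subspace *flat* if it is a vertical $u$-graph of slope less than $1$. Let $\mathcal G_x$ be the space of pairs $(p,U)$ with $p\in Q_x$ and $U\subset T_pM$ flat.

**Lemma 4.** *Assume (C1) and (C2).*

*(a) $D\phi_t$ preserves verticality. Hence it preserves flatness along forward orbit segments in a box.*

*(b) For a small box, $\mathcal G_x\to Q_x$ has convex fibres and a continuous section through $(x,H^u_x)$. So $\mathcal G_x$ is contractible, and its part over any connected set is connected.*

*(c) The tangent spaces of $W^u(x)$ are vertical.*

*Proof.* (a) It suffices to treat an orbit segment in the domain of one $\mathcal V_j$. Put $P_t=D\phi_t^{-1}P(\phi_tp)D\phi_t$. By (C2), $\dot P_tP_t$ is compact. For fixed $s$, the operator $Y_t=(1-P_t)P_s$ satisfies
$$\dot Y_t=-\dot P_tY_t-\dot P_tP_tP_s,\qquad Y_s=0.$$
Modulo compact operators this is a homogeneous linear equation, so $Y_t$ is compact. As $s,t$ are arbitrary, the ranges of all the $P_t$ are equivalent.

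(b) Operators whose graphs are vertical at $p$ form an affine space over the compact operators. This gives convexity. The operator $G(p)=P(p)P(x)+(1-P(p))(1-P(x))$ is close to $1$ and maps $\mathcal V_j(x)$ onto $\mathcal V_j(p)$. By (C1), $p\mapsto G(p)H^u_x$ is a section.

(c) By (a), we may take $p\in W^u_{\rm loc}$. Choose a flat subspace at $\phi_{-T}p$ and push it forward to $p$. By Lemma 3(b), the resulting vertical subspaces converge to $T_pW^u(x)$ as $T\to\infty$. Verticality is a closed condition. ∎

**The index.** Move $p\in W(x,y)$ along its orbit into $W^s_{\rm loc}(y)$. Put $X=T_pW^u(x)$ and $Y=T_pW^s(y)$, and let $U$ be flat at $p$. Projection along $Y$ is a comparison $X\to U$, with kernel $X\cap Y$ and cokernel isomorphic to $H/(X+Y)$. So $(X,Y)$ is Fredholm, of index $\dim(X,U)$. By continuity, $d(X)=m(x)$ and $d(U)=m(y)$. This proves the formula modulo $k$.

For homotopy invariance, consider at each point the integer-valued functions $\delta$ on vertical subspaces that satisfy $\delta(U)-\delta(V)=\dim(U,V)$. They form a covering space of $M$, locally trivialized by the $\mathcal V_j$. Lift the orbit, with its endpoints, to a path $\delta_t$. The same argument shows that the index is $\delta_{-\infty}(H^u_x)-\delta_{\infty}(H^u_y)$. This depends only on the homotopy class.

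**Orienting vertical subspaces.** Let $\mathcal E$ be a subbundle $\mathcal V$. Let $E_n\subset\ell^2(\mathbb Z)$ be the closed span of the basis vectors $e_i$ with $i\le n$. If $U\subset T_pM$ is vertical and $n=d(U)$, a *frame* of $U$ is an invertible comparison
$$A:\mathcal V(p)\oplus E_n\longrightarrow U\oplus E_0$$
between these subspaces of $T_pM\oplus\ell^2(\mathbb Z)$. Such comparisons have index $0$, so a finite-rank correction produces a frame.

Two frames $A,A'$ define the same *orientation* if $\operatorname{sgn}(A^{-1}A')=1$. So $U$ has two orientations, $\pm o$. If $w\notin U$, extending a frame by $e_{n+1}\mapsto w$ defines an orientation $w\wedge o$ of $\mathbb Rw\oplus U$. We need three properties.

- **(O1)** Orientations form a double cover of the space of pairs $(p,U)$.
- **(O2)** $w\wedge o$ is continuous in all its arguments, and $w\wedge(-o)=-(w\wedge o)$.
- **(O3)** A change of basis of the span of $w_1,\dots,w_j$ multiplies $w_1\wedge\dots\wedge w_j\wedge o$ by the sign of its determinant.

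For (O1), work in a chart and write a given frame as the restriction of $1+K$, with $K$ compact. Composing $1+K$ with the orthogonal projection onto $U\oplus E_0$ gives a continuous family of frames for nearby $(p,U)$. The sign comparing two continuous families is locally constant. Properties (O2) and (O3) follow directly from the definition.

**Orienting intersections.** Choose an orientation $o_x$ of $H^u_x$ for each rest point $x$. By Lemma 4(b), it extends uniquely to a continuous orientation $o_x(U)$ of the flat subspaces in $Q_x$. We extend it further by transport along the paths $t\mapsto D\phi_tU$:

- to all tangent spaces of $W^u(x)$, since these become flat in backward time;
- to all vertical complements of tangent spaces of $W^s(x)$, since these become flat in forward time, by Lemma 3(c).

In each case we flow until the base point is in the local manifold and the subspace is flat. Both properties then persist, so the result does not depend on the time chosen. It is continuous, because one sufficiently large time works for all nearby data.

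At a point of a transverse intersection, write $T_pW^u(x)=T_pW(x,y)\oplus U$ with $U$ closed. Then $U$ is a vertical complement of $T_pW^s(y)$. Declare a basis $w_1,\dots,w_j$ of $T_pW(x,y)$ positive if
$$o_x(T_pW^u(x))=w_1\wedge\dots\wedge w_j\wedge o_y(U).\tag{2}$$
The possible $U$ form a connected set, so this is independent of $U$. It is continuous in $p$. This proves (A). ∎

*Remark.* Only (O1)–(O3) are used in this paper, so the proof also applies to the exact signs of [AM]. To see this, regard their orientation of the pair $(Y,\mathcal V(p))$, for any complement $Y$ of $U$, as an orientation of $U$. Define $w\wedge{}$ as the inverse of their operation of adding $w$ to $Y$. Then (O1)–(O3) hold, and for isolated orbits (2) is their definition.

## 4. Compactness: proof of (B)

Under (PS), the set of rest points in $\{|f|\le C\}$ is compact and discrete, hence finite.

**Lemma 5.** *Assume (PS), and fix disjoint boxes around the rest points in $\{|f|\le C\}$. There is $\eta>0$ with the following property. Every orbit segment in $\{|f|\le C\}$ of duration at least $1$, along which $f$ drops by less than $\eta$, lies in one box.*

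*Proof.* Since the boxes are disjoint, it suffices to treat duration $1$. Take a sequence of such segments with drop tending to $0$. By the mean value theorem, they contain points $p_n$ at which $Df[F]\to0$. A subsequence converges to a rest point. By continuity of the flow, $\phi_{[-1,1]}p_n$ then lies in its box for large $n$. So there is no sequence of counterexamples. ∎

**Lemma 6.** *Assume (C1) and (V). Let $Q$ be a small box and let $T_n\to\infty$.*

*(a) If $\phi_{[-T_n,0]}a_n\subset Q$ for all $n$, then $\{a_n\}\in\mathcal F$.*

*(b) If $\phi_{[0,T_n]}b_n\subset Q$ for all $n$ and $\{b_n\}\in\mathcal F$, then $(b_n)$ has a convergent subsequence.*

*Proof.* Normalize $\pi(0)=0$ and put $D=D\pi(0)$. Since $\ker D\sim H^u$, the operator $D|_{H^u}$ is compact and the projection $\ker D\to H^u$ is Fredholm. The latter implies that $D|_{H^s}$ is Fredholm. Let $R$ be its inverse modulo compact operators. Then $K\xi=\xi^s-RD\xi$ defines a compact operator.

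Put $S=R\pi+K$. Its derivative at $0$ is $\xi\mapsto\xi^s$, so $g(\xi)=\xi^s-S(\xi)$ is $\frac12$-Lipschitz on a small box $Q$, and $g(0)=0$. We may assume $\pi Q$ bounded. As $R$ is Fredholm and $K$ is compact, a set $A\subset Q$ belongs to $\mathcal F$ if and only if $SA$ is precompact.

(a) The set $\Sigma=\{\xi\in Q:S(\xi)=0\}$ belongs to $\mathcal F$. So $S(Q\cap\phi_T\Sigma)$ is precompact for every $T\ge0$. Lemma 2, with $g^s=g$ and $g^u\equiv a_n^u$, gives a segment in $Q$ of duration $T$ from $\Sigma$ to a point with the same $u$-component as $a_n$. If $T_n\ge T$, Lemma 1 shows that this point is within $2re^{-\lambda T}$ of $a_n$. As $S$ is Lipschitz and $T$ is arbitrary, $\{Sa_n\}$ is totally bounded.

(b) Pass to a subsequence along which $Sb_n$ converges. For $\xi=b_n-b_j$, the Lipschitz bound on $g$ and Lemma 1 give
$$|\xi^s|\le|Sb_n-Sb_j|+\tfrac12|\xi|,\qquad|\xi^u|\le2re^{-\lambda\min(T_n,T_j)}+\tfrac12|\xi|.$$
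So $(b_n)$ is Cauchy. ∎

**Proof of (B) under (V).** Pass to a subsequence such that $e(j)=\lim_nf(\phi_jp_n)$ exists for all $j\in\mathbb Z$. The function $e$ is monotone and bounded. Choose $J>0$ such that it varies by less than $\eta$ on $j\le-J$ and on $j\ge J$.

By Lemma 5, for each $j>J$ and all large $n$, each of $\phi_{[-j,-J]}p_n$ and $\phi_{[J,j]}p_n$ lies in a box. Put $a_n=\phi_{-J}p_n$ and $b_n=\phi_Jp_n$. After passing to a further subsequence, there are fixed boxes with
$$\phi_{[-n,0]}a_n\subset Q_x,\qquad\phi_{[0,n]}b_n\subset Q_y.$$
By Lemma 6(a), $\{a_n\}\in\mathcal F$. Hence $\{b_n\}=\phi_{2J}\{a_n\}\in\mathcal F$. By Lemma 6(b), a subsequence of $(b_n)$ converges. So does the corresponding subsequence of $p_n=\phi_{-J}b_n$. ∎

**Lemma 7.** *If $F$ is complete, (C3) implies (V).*

*Proof.* Let $\mathcal F$ consist of the finite unions of sets $A\subset M_i$ with $\pi_iA$ precompact. By item 2 of (C3), a subset of $M_i$ belongs to $\mathcal F$ exactly when its image under $\pi_i$ is precompact. Following $\pi_i$ by a small chart gives the local condition in (V).

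Write $A_t=\phi_{[0,t]}A$ and $\tau=\rho/(2b)$. It remains to show that $A\in\mathcal F$ implies $A_\tau\in\mathcal F$. The set $A$ meets only finitely many $M_i$. After splitting it, we may assume that one index $i$ satisfies item 3 for all its points. The speed bound $b$ then gives $A_\tau\subset M_i$.

The function $t\mapsto\beta(\pi_iA_t)$ is $b$-Lipschitz on $[0,\tau]$. Since $N_i$ is complete, it vanishes exactly when $A_t\in\mathcal F$. Suppose its largest zero is $t_0<\tau$.

Each point of $N_i$ is the centre of a ball on which item 4 holds, and which carries a bi-Lipschitz chart whose differential is Lipschitz on vectors of length at most $b$. In this chart, item 4 holds with some constant $c$, with both sides measured in the model Hilbert space.

Split $A_{t_0}$ into finitely many sets $A'$, each mapped by $\pi_i$ into the concentric half of such a ball. For small $s>0$, the set $\pi_iA'_s$ stays in the ball. Integrating in the chart gives
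$$\pi_iA'_s\subset\pi_iA'+s\cdot\overline{\operatorname{conv}}\big(\{0\}\cup D\pi_i(F(A'_s))\big).$$
Hence $\beta(\pi_iA'_s)\le sc\,\beta(\pi_iA'_s)<\infty$, and so $\beta(\pi_iA'_s)=0$ when $sc<1$. Thus $A_{t_0+s}\in\mathcal F$ for small $s$, a contradiction. ∎

## 5. Breaking and gluing

From now on assume the hypotheses of (C).

**Lemma 8.** *Suppose $p_n$ tends to a rest point $y$, $q_n$ lies on the orbit of $p_n$, and $f(q_n)\to f(y)$. Then $q_n\to y$.*

*Proof.* Under (PS), apply Lemma 5, with arbitrarily small boxes, to the union of $\phi_{[-1,1]}p_n$ and the segment between $p_n$ and $q_n$.

Now let $f$ be non-degenerate, and suppose that a subsequence of $(q_n)$ avoids a box. We may take $\varepsilon$, and then $r$, as small as we like. By symmetry, assume that $q_n$ comes after $p_n$. Let $\xi_n$ be the first point of $\partial Q$ on the way, so that $f(\xi_n)\to f(y)$.

For large $n$, Lemma 1 gives $|\xi_n^s|\le\varepsilon r$, and hence $|\xi^u_n|=r$. Also $Df(y)=0$, since $Df(y)[L\xi]\le0$ for all $\xi$. For small $\varepsilon$ and $r$, Taylor's formula gives $f(\xi_n)\le f(y)-cr^2$ with $c>0$. This is a contradiction. ∎

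In particular, if $p_n\in W^u(x)$ tends to $x$, then its whole backward orbit tends to $x$. So $W^u(x)$ coincides with $W^u_{\rm loc}$ near $x$, and by invariance it is embedded. The same holds for $W^s(x)$.

For a chain $\ell$ from $x$ to $z$, let $\ell[c]$ be the point of its closure at level $c\in[f(z),f(x)]$. Convergence of chains will mean uniform convergence of these continuous curves. Let $\mathcal M(x,z)$ be the space of unbroken chains.

**Lemma 9.** *Let $\gamma_n\in\mathcal M(x,z)$, and let $\Lambda$ be the set of limits of convergent sequences $p_n\in\gamma_n$.*

*(a) If $\Lambda$ meets each orbit of a chain $\ell$ from $x$ to $z$, then $\gamma_n\to\ell$.*

*(b) If all $\gamma_n$ lie in a compact set $K$, a subsequence converges to a chain.*

*Proof.* The set $\Lambda$ is closed and invariant, contains $x$ and $z$, and can only grow on passing to a subsequence.

(a) Here $\Lambda$ contains the closure of $\ell$. We must show that $c_n\to c$ implies $\gamma_n[c_n]\to\ell[c]$. If $\ell[c]$ is a rest point, this is Lemma 8. Otherwise it follows from continuity of the flow and $Df[F]<0$.

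(b) By Lemma 8, a rest point in $\Lambda$ is the only point of $\Lambda$ on its level. Let $y\ne z$ be such a rest point, starting with $y=x$. Choose $c\in(f(z),f(y))$ such that no rest point in $K$ has its level in $[c,f(y))$. Pass to a subsequence with $\gamma_n[c]\to p$.

The orbit of $p$ stays in $K$. Its limit sets are connected and invariant, and $f$ is constant on them, so each is a single rest point. Its closure lies in $\Lambda$ and reaches the level $f(y)$, so it starts at $y$. Repeat the argument from its endpoint. Since $K$ contains finitely many rest points, we reach $z$. Now apply (a). ∎

By (a), convergence of orbits to a chain is the same as Hausdorff convergence of their closures. Also by (a), $\mathcal M(x,z)$ is homeomorphic to $W(x,z)\cap f^{-1}(c)$ for any $c\in(f(z),f(x))$. When $m(x)-m(z)\le2$, it is therefore a $C^1$ manifold of dimension $m(x)-m(z)-1$, empty if that number is negative. In particular, $m$ strictly decreases along every chain.

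**Proposition 10.** *Let $\ell=(\ell_1,\ell_2)$ be a chain from $x$ through $y$ to $z$, with $m(x)-m(z)=2$. There are $p\in\ell_1$, $q\in\ell_2$ and a $C^1$ curve $p_T\in W(x,z)$, defined for large $T$, with the following properties. Put $q_T=\phi_Tp_T$, and let $\gamma_T$ be the orbit of $p_T$.*

*(a) As $T\to\infty$, $p_T\to p$ and $q_T\to q$. Hence $\gamma_T\to\ell$.*

*(b) $T\mapsto\gamma_T$ is an injective immersion into $\mathcal M(x,z)$.*

*(c) Any sequence in $\mathcal M(x,z)$ converging to $\ell$ is eventually of the form $\gamma_{T_n}$, with $T_n\to\infty$.*

*(d) If $\mathcal E$ is a subbundle, the basis $(\dot q_T,F)$ of $T_{q_T}W(x,z)$ has sign $\sigma(\ell_1)\sigma(\ell_2)$. Here $\dot q_T=dq_T/dT$.*

*Proof.* Cut $W^u(x)$ by a level set of $f$ through a point of $\ell_1$. By (MS), the tangent space of this slice at that point is a complement of $TW^s(y)$. Flow the slice forward for a long time. The point moves to some $p\in\ell_1$ whose forward orbit lies in the interior of $Q=Q_y$.

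By Lemma 3(c), a small piece $X\subset\operatorname{int}Q$ of the moved slice is the graph of a $C^1$, $\frac12$-Lipschitz map on a closed ball of $H^u$ centred at $p^u$. Compose this map with $\xi\mapsto\xi^u$ and the nearest-point retraction onto the ball. We obtain a $\frac12$-Lipschitz map $g^s:Q\to H^s$ with $|g^s|<r$. The set $\{\xi^s=g^s(\xi)\}$ contains $X$ and coincides with it near $p$.

Reversing time gives $q\in\ell_2$, a slice $Z\subset W^s(z)$ and a map $g^u$. Each orbit meets each slice at most once. Along the slices,
$$TW^u(x)=\mathbb RF\oplus TX,\qquad TW^s(z)=\mathbb RF\oplus TZ.$$
Let $p_T$ and $q_T$ be the endpoints of the segment of duration $T$ given by Lemma 2.

(a) Put $\xi=p_T-p$. The boundary condition gives $|\xi^s|\le\frac12|\xi|$. Lemma 1 gives $|\xi^u|\le\max(2re^{-\lambda T},\varepsilon|\xi|)$. So $|\xi|\le2re^{-\lambda T}$. The same holds for $q_T-q$. In particular, $p_T\in X$ and $q_T\in Z$ for large $T$, so $p_T\in W(x,z)$.

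(b) By Lemma 3(a), $U_T=D\phi_T(T_{p_T}X)$ is a $u$-graph of slope at most $1/2$. It is thus a complement of $T_{q_T}Z$. So the implicit function theorem applies to the condition $\phi_Tp'\in Z$ for $p'\in X$. The nearby segments it produces stay in $Q$. By uniqueness in Lemma 2, $p_T$ is therefore $C^1$ in $T$. Differentiating $q_T=\phi_Tp_T$ gives
$$F(q_T)-\dot q_T=-D\phi_T\,\dot p_T\in U_T,\qquad\dot q_T\in T_{q_T}Z.\tag{3}$$
Since $F(q_T)\notin U_T$, we have $\dot q_T\ne0$, so the map is an immersion. It is injective because $T$ is the time the orbit takes from $X$ to $Z$.

(c) The manifolds $W^u(x)$ and $W^s(z)$ are embedded. So for large $n$, the $n$-th orbit meets $X$ and $Z$, at points tending to $p$ and $q$. By uniform convergence, the segment between these points lies in $Q$. Its duration $T_n$ tends to infinity, since $q$ is not on the orbit of $p$. Uniqueness in Lemma 2 identifies the orbit with $\gamma_{T_n}$.

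(d) The tangent spaces of $X$ have codimension one in those of $W^u(x)$, so they are vertical, and hence flat. By (2),
$$o_x(\mathbb RF\oplus U)=\sigma(\ell_1)\,F\wedge o_y(U)\tag{4}$$
holds for $U=T_pX$. Move $U$ through the tangent spaces of $X$ to $p_T$, and then along the flow to $q_T$. It stays flat, so by continuity (4) holds for $U=U_T$.

Next, let $U$ be *any* flat subspace at *any* point of $Z$. Then $U\oplus TZ=H$. Let $w\neq0$ be the component of $F$ in $U$, and let $U'$ be the orthogonal complement of $w$ in $U$. Since $TW^s(z)=\mathbb Rw\oplus TZ$, the space $U'$ is a vertical complement of $TW^s(z)$. We claim that
$$o_y(U)=\sigma(\ell_2)\,w\wedge o_z(U').\tag{5}$$
For $U=T_qW^u(y)$ we have $w=F$, and (5) is the definition of $\sigma(\ell_2)$. Both sides are continuous, and the part of $\mathcal G_y$ over $Z$ is connected by Lemma 4(b). So (5) always holds.

For $U=U_T$, formula (3) gives $w=F-\dot q_T$. By (2), (4) and (5), the basis $(F,F-\dot q_T)$ has sign $\sigma(\ell_1)\sigma(\ell_2)$. It has the same orientation as $(\dot q_T,F)$. ∎

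## 6. Proof of (C) and (D)

**Index difference one.** There are no broken chains from $x$ to $y$. If $W(x,y)$ is precompact, the discrete space $\mathcal M(x,y)$ is compact by Lemma 9(b), hence finite.

**Index difference two.** Each component of $\mathcal M(x,z)$ is a circle or an open interval. Each broken chain $\ell$ has two pieces. Its ray $T\mapsto\gamma_T$ is injective and leaves every compact subset of $\mathcal M(x,z)$, so it parametrizes an end of an interval component. By Proposition 10(c), $\ell$ is not a limit along any other end or from any other component.

Conversely, let $W$ be a precompact component of $W(x,z)$ such that $I=W/\mathbb R$ is an interval. A sequence tending to an end of $I$ has a subsequence converging to a chain. That chain is broken, because $I$ is closed in $\mathcal M(x,z)$. By Proposition 10(c), the end is the one attached to this chain. So the two ends of $I$ belong to two distinct broken chains $\ell$ and $\ell'$.

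If $\mathcal E$ is a subbundle, orient $I$ by calling $v$ positive when $(v,F)$ is positive in $W$. The two rays run in opposite directions in $I$. Proposition 10(d) therefore gives
$$\sigma(\ell_1)\sigma(\ell_2)=-\sigma(\ell'_1)\sigma(\ell'_2).\tag{6}$$

**Proof of (D).** By (C4) and (PS), only finitely many rest points $y$ of index $m(x)-1$ have $f(y)<f(x)$. By (B) and the above, each is joined to $x$ by finitely many orbits. So $\partial x$ is a finite sum.

The coefficient of $z$ in $\partial^2x$ is the sum of $\sigma(\ell_1)\sigma(\ell_2)$ over the broken chains from $x$ to $z$. By (B), all components of $W(x,z)$ are precompact, so these chains are paired as the ends of intervals. Each pair contributes $0$ modulo $2$. In the subbundle case it contributes $0$ in $\mathbb Z$, by (6). ∎

**The map $h$.** Let $W,I,\ell,\ell'$ be as above, and use primes for the gluing data of $\ell'$. The flow identifies $W$ with $I\times\mathbb R$. Choose a $C^1$ curve $\kappa:\mathbb R\to W$ that projects diffeomorphically onto $I$, such that for large $T$
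$$\kappa(T)=\phi_{T/2}\,p_T,\qquad\kappa(-T)=\phi_{T/2}\,p'_T.$$
To obtain it, interpolate the two coordinates, the first one monotonically. Then
$$h(a,b)=\phi_{(a+b)/2}\,\kappa(a-b)$$
is an equivariant $C^1$ diffeomorphism $\mathbb R^2\to W$. For large $T$,
$$h(a,b)=\phi_ap_T=\phi_bq_T\ \text{ if }a-b=T,\qquad h(a,b)=\phi_bp'_T=\phi_aq'_T\ \text{ if }b-a=T.\tag{7}$$
At $(T,0)$ its partial derivatives are $\dot q_T$ and $F-\dot q_T$. So $\deg h=\sigma(\ell_1)\sigma(\ell_2)$ in the subbundle case. Extend $h$ by
$$h(a,-\infty)=\phi_ap,\quad h(\infty,b)=\phi_bq,\quad h(-\infty,b)=\phi_bp',\quad h(a,\infty)=\phi_aq',$$
where $\phi_{\pm\infty}$ denotes the limit. These definitions agree at the corners.

It suffices to check continuity along sequences $(a_n,b_n)\in\mathbb R^2$ tending to a boundary point. On the open sides it follows from (7). At a corner, put $h_n=h(a_n,b_n)$. We may assume that $T_n=a_n-b_n$ converges in $[-\infty,\infty]$. The orbits of $h_n$ then converge to a chain through the rest point assigned to that corner. So we need only show that $f(h_n)$ tends to the level of that rest point.

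- At $(\infty,-\infty)$, for fixed $t$ and large $n$ we have $f(\phi_{-t}q_{T_n})\le f(h_n)\le f(\phi_tp_{T_n})$.
- At $(-\infty,-\infty)$, we have $h_n=\phi_{t_n}w_n$ with $t_n\to-\infty$. Here $w_n$ is one of $p_{T_n}$, $p'_{-T_n}$, $\kappa(T_n)$, and converges to a point of $W^u(x)$. For fixed $t$ and large $n$, $f(\phi_{-t}w_n)\le f(h_n)\le f(x)$.

In both cases let $n\to\infty$ and then $t\to\infty$. The other two corners are symmetric. Thus $h$ is continuous, and its image is $\overline W$.

Finally, suppose $W/\mathbb R$ is a circle. The flow identifies $W$ equivariantly with $S^1\times\mathbb R\cong\mathbb C\setminus\{0\}$. Send $0$ to $x$ and $\infty$ to $z$. The argument for the corners $(-\infty,-\infty)$ and $(\infty,\infty)$ shows that this extension is continuous. It is a continuous bijection from the Riemann sphere onto $\overline W$, hence a conjugacy. This completes the proof of (C). ∎
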